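\documentclass[prb,onecolumn,amsmath,amssymb,aps]{revtex4}

\newcommand{\DR}{{\text{DR}}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\const}{\text{const}}

\begin{document}

\title{Essential singularity at the onset of the cusp in the functional renormalization group of random field models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When the cuspless fixed point of a random-field model disappears while still stable against a cusp, a cuspy fixed point is thought to take over through a boundary layer. We solve this problem for the toy model of Baczyk, Tarjus, Tissier and Balog, and for the one-loop flow of the $O(N)$ model with long-range correlated random fields, for $3<N<4+4\sqrt7$. We prove that the cuspy branch exists and is unique. Its cusp amplitude and boundary-layer width vanish with an essential singularity, whose exponent we obtain in closed form. We also prove that no eigenvalue of the linearized flow around this branch tends to zero, contrary to the square-root law proposed for the correction-to-scaling exponent.
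\end{abstract}

\maketitle

\section{Introduction}

In the functional renormalization group (FRG), the failure of the $d\to d-2$ dimensional reduction\cite{parisi79} in random-field models is tied to a linear ``cusp'' in the second cumulant of the renormalized random field at the zero-temperature fixed point.\cite{tarjus04} For the random-field Ising model (RFIM), the cusp is predicted to appear below $d_\DR\simeq5.1$.\cite{tarjus25}

Baczyk, Tarjus, Tissier and Balog\cite{baczyk14} identified two ways in which this can happen. In the first, a cuspless and a cuspy fixed point exchange their stability. In the second, which they found for the RFIM, the cuspless fixed point ceases to exist while the cusp is still irrelevant, and the cusp is born in a boundary layer. They studied the second mechanism in a toy model with two parameters, where it occurs for $A>3/2$ at $B=B_\DR=1/[8(1+A)]$. They derived the equation inside the layer and obtained the full fixed point numerically, but could not determine how the width of the layer depends on $B-B_\DR$.

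Balog, Tarjus and Tissier\cite{balog20} later found that the logarithm of the Larkin length diverges as $(d_\DR-d)^{-1/2}$. They also proposed that the smallest irrelevant eigenvalue of the cuspy fixed point rises from zero as $\sqrt{d_\DR-d}$, and stated that the toy model shows the same pattern. To our knowledge, the cuspy fixed point has not been constructed in this regime and the width of the layer has not been derived.

In this paper we carry out the construction. For the toy model with any $A>3/2$, we prove that
\begin{equation}
\label{eq:toyresult}
\Delta_*(1)-1=[j_0+o(1)]\,\exp\left[-\frac{4A-3}{4A+3}\,\frac{\pi}{\sqrt{B/B_\DR-1}}\right]
\end{equation}
when $B\to B_\DR^+$, with a constant $j_0(A)>0$. The left-hand side is the analog of the deviation of the anomalous dimension from dimensional reduction. The width of the layer and the squared amplitude of the cusp are proportional to it.

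The same proof covers a field theory with a controlled expansion: the random-field $O(N)$ model [RF$O(N)$M] with long-range correlated disorder in $d=4+\epsilon$. Fedorenko and K\"uhnel\cite{fedorenko07} derived its flow, located the end of its cuspless fixed point, and computed cuspy fixed points numerically. Sakamoto\cite{sakamoto19} showed that for $N<4+4\sqrt7$ a cusp does not destabilize the cuspless fixed point before it ends. For both models we further show that the eigenvalues around the cuspy fixed point stay away from zero, so that the square-root law cannot hold asymptotically.

Equation~(\ref{eq:toyresult}) comes from the slow passage near two fixed points that have just annihilated. This effect is well known along the RG time,\cite{kosterlitz74,kaplan09} where it also produces the Larkin length of Ref.~[\onlinecite{balog20}]. Here it takes place in field space, within a single fixed-point function.

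Section~\ref{sec:models} puts the two models in a common form and states the results. We analyze the boundary layer in section~\ref{sec:layer}, build the fixed point in section~\ref{sec:fp}, and study its eigenvalues in section~\ref{sec:eig}. Section~\ref{sec:RFIM}, which is heuristic, discusses the RFIM.

\section{The toy model and the RF$O(N)$M in $d=4+\epsilon$}
\label{sec:models}

Let $\Delta(z)$, $-1\le z\le1$, be the second cumulant of the random field, and set $D=\Delta(1)$ and $S=1-z^2$. Both flows can be written as
\begin{equation}
\label{eq:flow}
\partial_\ell\Delta=h+(D-1)\Delta+(\Delta-zD)\partial_z\Delta
+\partial_z\Big[\frac B2(D-z\Delta)^2+C(D-z\Delta)S\partial_z\Delta+\frac A4(S\partial_z\Delta)^2\Big].
\end{equation}
The time $\ell$ increases toward the infrared. A perturbation with eigenvalue $\lambda$ evolves as $e^{-\lambda\ell}$, so that $\lambda>0$ means irrelevant.

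The toy model\cite{baczyk14} has $C=h=0$ and $\ell=-t$. We vary $B$ at fixed $A$.

In the RF$O(N)$M, the correlations of the random field decay with distance with an exponent $d-\rho$. The disorder correlator has a short-range part $R_1(z)$ and a long-range part $R_2(z)\propto z$. We set $\Delta=(N-2)(R_1'+R_2')/\epsilon$ and $h=(N-2)\rho R_2'/\epsilon^2$, and absorb a factor $\epsilon$ in $\ell$. The one-loop equations,\cite{fisher85,fedorenko07} in the form of Eqs.~(8) and (10) of Ref.~[\onlinecite{sakamoto19}], then become Eq.~(\ref{eq:flow}) with
\begin{equation}
\label{eq:h}
B=C=\frac A2=\frac1{N-2},\qquad \partial_\ell h=h\Big[\frac{N-3}{N-2}D-1+\frac\rho\epsilon\Big].
\end{equation}
We consider fixed points with $h>0$, and vary $b=(N-3)\epsilon/(\epsilon-\rho)$ at fixed $N>3$.

Put $x=1-z$, $\Delta=D[1-w(x)]$ and $R=\int_0^xw$. From now on a prime on $w$ or $R$ denotes $\partial_x$. We define
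\begin{equation}
\label{eq:H}
\begin{gathered}
X=x+zw,\qquad Y=Sw',\qquad M=BX+CY,\qquad K=CX+\tfrac A2Y,\\
H[R]=cR-xw+\tfrac12w^2+\tfrac B2X^2+CXY+\tfrac A4Y^2 .
\end{gathered}
\end{equation}
A cusp of amplitude $a$ means that $w\simeq a\sqrt x$ and $w'\simeq a/(2\sqrt x)$ when $x\to0$. Separating the value at $x=0$ in Eq.~(\ref{eq:flow}) and integrating once gives
\begin{equation}
\label{eq:flowR}
\partial_\ell D=(1-j)D^2-D+h,\qquad \partial_\ell R=D\,(H[R]-jx),
\end{equation}
where
\begin{equation}
j=\kappa a^2,\qquad \kappa=\tfrac12(1+B)+C+\tfrac14A,\qquad c=1+j-h/D^2 .
\end{equation}
Fixed points therefore solve
\begin{equation}
\label{eq:fp}
H[R]=jx ,
\end{equation}
or, after differentiation,
\begin{equation}
\label{eq:F}
F[w]\equiv(c-1)w+(w-x)w'+M(1-w+zw')+K(Sw''+2zw')=j .
\end{equation}
In the toy model, $D=1/(1-j)$ and $c=1+j$. In the RF$O(N)$M, $D=(N-2)/b$, $c=2-1/D$ and $h=D^2(1+j-c)$. By a fixed point we mean a solution with $w\in C^1(0,2]$, and with $w>0$ and $K>0$ on $(0,2)$. These inequalities say that $\Delta(z)<\Delta(1)$ and that the flow is parabolic toward the infrared.

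Since $C^2\le AB/2$, the functional $H$ is convex:
\begin{equation}
\label{eq:L}
H[R+\Phi]\ge H[R]+\cL\Phi,\qquad \cL\Phi=KS\,\Phi''+(w-x+zM)\Phi'+c\,\Phi .
\end{equation}
For $w=gx$ with $0<g<1$, the ratios $M/x$ and $K/x$ decrease with $x$, and $M/x\ge B(1-g)$, $K\ge0$. Hence, on $[0,2]$,
\begin{equation}
\label{eq:super}
F[gx]\le x\,\big[P(g)-2Bg(1-g)x\big],\qquad P(g)=\Gamma g^2+(c-2+2B+4C)g+B ,
\end{equation}
where $\Gamma=1+B+4C+2A$ and $P(g)$ is the limit of $F[gx]/x$ at $x=0$.

The slope $w'(0)$ of a cuspless fixed point is a root of $P$. We measure the distance to the point where the two roots merge by $\tau=\min_gP(g)$, computed at $j=0$. From now on $g$ is the double root at $\tau=0$. There, for $w\simeq gx$ and $x\to0$,
\begin{equation}
\label{eq:power}
\cL x^n\simeq k(n-2)(n-n_*)\,x^n,\qquad k=2C(1+g)+2Ag,\qquad n_*=\frac c{2k},
\end{equation}
because the coefficient equals $c$ for $n=0$ and $P'(g)=0$ for $n=2$. With $m=\sqrt{N+7}$ and $b_c=6+2m$, one finds
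\begin{equation}
\label{eq:table}
\begin{array}{l|cccc}
 & g & k & n_* & 4\Gamma\tau+O(\tau^2)\\ \hline
\text{toy model} & \ 1/(3+4A)\ & 2A/(3+4A) & 1+3/(4A) & B/B_\DR-1\\
\text{RF}O(N)\text{M} & 1/m & \ 2/[m(m-3)]\ & \ m(m-4)/2\ & \ 4m(b_c-b)/(N-2)^2
\end{array}
\end{equation}
A term $x^n$ in $R$ has the eigenvalue $\Lambda_n=-Dk(n-2)(n-n_*)$. The cusp, $n=3/2$, is thus irrelevant at $\tau=0$ exactly when
\begin{equation}
\label{eq:hyp}
n_*<3/2 ,
\end{equation}
that is, for $A>3/2$ or for $3<N<4+4\sqrt7$. We assume this throughout. In both models we then have $g<1/3$. In the RF$O(N)$M we also have $c<1$, which ensures $h>0$.

We shall prove three statements.

(a) At $\tau=0$ there is exactly one cuspless fixed point $w_0$ with $0<w_0<gx$ on $(0,2)$. For every small $\tau>0$ there is a cuspy fixed point, such that $a\to0$ and $w\to w_0$ uniformly when $\tau\to0$. Any two families with these properties coincide for small $\tau$.

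(b) Along this branch, for some constant $0<j_0<\infty$,
\begin{equation}
\label{eq:main}
j=\kappa a^2=[j_0+o(1)]\exp\left[-\frac{\pi k(2-n_*)}{\sqrt{\Gamma\tau}}\right].
\end{equation}

(c) There is a $\lambda_0>0$ such that, for all small $\tau>0$, the linearized flow has no real or complex eigenvalue with $|\lambda|<\lambda_0$. The perturbations may have a cusp at $z=1$ and are $C^1$ elsewhere, including at $z=-1$.

For the toy model, Eq.~(\ref{eq:main}) is Eq.~(\ref{eq:toyresult}). For the RF$O(N)$M it reads
\begin{equation}
\label{eq:ONresult}
a^2\simeq\const\times\exp\left[-\frac{\pi(m+3)(4+4m-m^2)}{m^{3/2}\sqrt{b_c-b}}\right].
\end{equation}

\section{The boundary layer}
\label{sec:layer}

We start at the cusp. Set $t=\sqrt{x/j}$, $w=jtf$ and $R=\frac23j^2t^3\bar f$. Then $t\partial_t\bar f=3(f-\bar f)$, and Eq.~(\ref{eq:fp}) becomes
\begin{equation}
\label{eq:scaled}
\tfrac23ct\bar f-tf+\tfrac12f^2+\tfrac B2(t+zf)^2+C(t+zf)\hat Y+\tfrac A4\hat Y^2=1 ,
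\end{equation}
with $z=1-jt^2$ and $\hat Y=\frac12(1+z)(f+t\partial_tf)$. This is an autonomous system for $(f,\bar f,t)$ in the variable $\ln t$. The cusp is the equilibrium $f=\bar f=\kappa^{-1/2}$, $t=0$, whose exponents are $-4\kappa/(A+2C)$, $-3$ and $+1$. For each $j$ there is therefore exactly one solution with a cusp, given by the unstable manifold. It depends smoothly on $(t,j,\tau)$, including at $j=0$, and the layer has a width $x\sim j$. We call the solution at $j=\tau=0$ the inner solution.

To follow it to large $t$, we introduce
\begin{equation}
s=\ln x,\qquad J=j/x,\qquad R=x^2(g/2+r),\qquad w=x(g+u),\qquad w'=g+p .
\end{equation}
With a dot for $\partial_s$, we have $\dot r=u-2r$, $\dot u=p-u$ and $\dot J=-J$. The inner equation reads
\begin{equation}
\label{eq:inner}
k[\ddot r+(2-n_*)\dot r]+Q(u,p)=J,\qquad Q=\tfrac12(1+B)u^2+2Cup+Ap^2\ge\tfrac12u^2 .
\end{equation}
We now show that the inner solution exists for all $s$ and that $r$, $u$ and $p$ tend to zero through positive values.

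The combinations $v=2p-u$ and $\bar v=4u-6r$ receive no contribution from a term $a\sqrt x$ in $w$, and they are smooth at $t=0$. They satisfy
\begin{equation}
\label{eq:kin}
\dot u=(v-u)/2,\qquad \dot{\bar v}=2(v-\bar v).
\end{equation}
The linear part of Eq.~(\ref{eq:inner}) equals $\frac k2[v-\omega u-(1-\omega)\bar v]$, where $\omega=1-2n_*/3$ is positive by Eq.~(\ref{eq:hyp}). Applying $\partial_s+1$ eliminates $J$:
\begin{equation}
\label{eq:v}
\Pi\,\dot v=c_1v_0(u-v)-(c_1u+c_2v)v+k(1-\omega)(v-\bar v).
\end{equation}
Here $\Pi=k+d_1u+Av$ is the limit of $2K/x$, and
\begin{equation}
c_1=1+B+3C+A,\qquad c_2=A+C,\qquad d_1=A+2C,\qquad v_0=\frac{k\omega}{2c_1}>0 .
\end{equation}
Define also $q=u-v$, $\xi=v_0-v$, $\zeta=-\dot v$ and $\bar\zeta=-\dot{\bar v}$. Then $\dot q=\zeta-q/2$ and $\dot{\bar\zeta}=2(\zeta-\bar\zeta)$. Differentiating Eq.~(\ref{eq:v}) gives
\begin{equation}
\label{eq:zeta}
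\Pi\,\dot\zeta=\tfrac12c_1q\xi+\zeta\big[\tfrac12d_1q+A\zeta-c_1u-c_1v_0-2c_2v\big]+k(1-\omega)(\zeta-\bar\zeta).
\end{equation}

We claim that, for all $s$,
\begin{equation}
\label{eq:cone}
v>\bar v/2,\qquad \zeta>\bar\zeta/2,\qquad \zeta<\xi .
\end{equation}
When $t\to0$ we have $u\simeq\kappa^{-1/2}/t$. The first two orders of Eq.~(\ref{eq:v}) then give $v\to v_0$ and $\xi\simeq\sqrt\kappa\,\Gamma v_0^2\,t/(c_1+d_1/2)$. It follows that $\zeta\simeq\xi/2>0$ and $\bar\zeta\simeq4\zeta/5$, so the claim holds initially.

Suppose that it first fails at some $s$. Up to and including that point, $\dot{\bar v}\ge-\bar v$ and $\dot{\bar\zeta}\ge-\bar\zeta$. Hence $\bar v$, $v$, $\bar\zeta$ and $\zeta$ are positive, and so are $\xi$ and $q$. Moreover $\dot\xi\le\xi$, which gives
\begin{equation}
\label{eq:avg}
v_0-\bar v=2\int_0^\infty e^{-2s'}\xi(s-s')\,ds'\ge\tfrac23\xi,\qquad\text{that is,}\qquad \bar\zeta\le\tfrac23\xi .
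\end{equation}
We examine the three possible failures, using $k\omega=2c_1v_0$ and $d_1+A=2c_2$.

If $v=\bar v/2$, then
\[
\Pi\,\partial_s(v-\bar v/2)=c_1v_0(u+v)-(1+B+C)uv-Cv^2 .
\]
This is positive because $v<v_0$.

If $\zeta=\bar\zeta/2$, then
\[
\Pi\,\partial_s(\zeta-\bar\zeta/2)=c_1q(\xi/2-\zeta)+\zeta\big[\tfrac32d_1q+A\zeta+c_1\xi\big].
\]
This is positive because Eq.~(\ref{eq:avg}) gives $\zeta\le\xi/3$.

If $\zeta=\xi$, then
\[
\frac\Pi\zeta\,\partial_s(\zeta-\xi)=(c_1+d_1)\big(\tfrac q2-u\big)+(A\xi-c_1v_0)-(2c_2+A)v+k\big[(1-\omega)(1-\bar\zeta/\zeta)-1\big].
\]
Each of the four terms is negative.

In every case the sign is incompatible with a first failure, which proves Eq.~(\ref{eq:cone}). Since $\Pi\ge k$ and $0<v<v_0$, the solution exists for all $s$. The function $v$ decreases to a limit $v_\infty$, which by Eq.~(\ref{eq:kin}) is also the limit of $u$ and $\bar v$. Equation~(\ref{eq:v}) gives $\Pi\dot v\to-\Gamma v_\infty^2$, so that $v_\infty=0$. Finally, $\partial_t(tu)=v>0$ implies
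\begin{equation}
\label{eq:lower}
u>\sqrt{J/\kappa},\qquad r>\tfrac23\sqrt{J/\kappa}.
\end{equation}

As a check, in the toy model the coefficient of $x$ in $w$ at the cusp is $g+v_0=(5+8A)/[3(9+16A+8A^2)]$, the value found in Ref.~[\onlinecite{baczyk14}].

\section{The cuspy fixed point}
\label{sec:fp}

\subsection{The intermediate region}

For $j\ll x\ll1$ and small $(r,\dot r,\tau)$, Eq.~(\ref{eq:fp}) is a smooth perturbation of Eq.~(\ref{eq:inner}). To first order, it adds $-\tau/2+k\sigma x$ to the right-hand side, where $\sigma>0$ by Eq.~(\ref{eq:super}).

At $J=x=0$ we have a planar system with exponents $0$ and $-(2-n_*)$. By the center manifold theorem,\cite{carr81} it has an invariant curve $\dot r=-\phi(r,\tau)$, of any prescribed finite smoothness in $(r,\tau)$. Using $Q(2r,2r)=2\Gamma r^2$, we find
\begin{equation}
\label{eq:phi}
\phi(r,\tau)=\frac{\tau+4\Gamma r^2}{2k(2-n_*)}+O(|r|^3+\tau|r|+\tau^2).
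\end{equation}
For the full equation, $y=\dot r+\phi$ obeys
\begin{equation}
\label{eq:y}
\dot y=-[2-n_*+o(1)]\,y+[\sigma+o(1)]\,x+O(J),
\end{equation}
where $o(1)$ vanishes with $(r,y,\tau,J,x)$.

Consider first the inner solution, for which $x=\tau=0$. Since $2-n_*>1/2$, Eq.~(\ref{eq:y}) gives $y=o(\sqrt J)$. By Eq.~(\ref{eq:lower}) we then have $y=o(r)$, so that $\dot r/r\to0$. Thus $r$ decays more slowly than any exponential of $s$, $y=o(r^2)$, and $\dot r\simeq-\phi(r,0)$. Consequently,
\begin{equation}
\label{eq:tail}
r_{\rm in}\simeq\frac{k(2-n_*)}{2\Gamma\ln(1/J)},\qquad \dot r_{\rm in}\simeq-\frac{k(2-n_*)}{2\Gamma\ln^2J}\qquad(J\to0).
\end{equation}

We now choose, in this order, a small $\delta$, a small $r_1$, a large $L$ and a small $x_1=e^{s_1}$. We then take $\tau>0$ small enough. We call ``the box'' the region $|r|\le r_1$, $\ln j+L\le s\le s_1$.

For $j\le j_+=x_1e^{-L}$, the solution with a cusp is close to the inner solution up to $s=\ln j+L$. It enters the box there with $u>0$. It satisfies
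\begin{equation}
\label{eq:ybound}
|y-\sigma_0x|\le\sqrt J+\delta x,\qquad \sigma_0=\frac\sigma{3-n_*},
\end{equation}
at the entrance, and Eq.~(\ref{eq:y}) preserves this inequality in the box, again because $2-n_*>1/2$. In particular $\dot r<0$ at $r=\pm r_1$. Before $s_1$, the solution can leave the box only through $r=-r_1$, and it does so transversally.

Progress through the box is measured by
\begin{equation}
\label{eq:Theta}
\Theta(s)=\int_{r(s)}^{r_1}\frac{dr}\phi,\qquad \dot\Theta=1-\frac y\phi .
\end{equation}
The total range of $\Theta$ is
\begin{equation}
\label{eq:T}
T=\int_{-r_1}^{r_1}\frac{dr}\phi=\frac{\pi k(2-n_*)}{\sqrt{\Gamma\tau}}+T_0+o(1),
\end{equation}
with $T_0$ a constant. To see this, write $\phi=\phi_{\min}+\varrho^2$ and $dr=[\alpha_0+\alpha_1\varrho+\varrho^2\alpha_2(\varrho)]\,d\varrho$. The last two terms give integrals with finite limits. The first gives $\pi\alpha_0/\sqrt{\phi_{\min}}$ plus a convergent remainder, and Eq.~(\ref{eq:phi}) fixes $\alpha_0$ and $\phi_{\min}$ up to relative errors $O(\tau)$.

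Since $|\partial_r\phi|\le\const\sqrt\phi$, the function $\phi^{-1/2}$ has a bounded derivative with respect to $\Theta$. Therefore
\begin{equation}
\label{eq:phibound}
1/\phi\le\const\,[1+\min(\Theta,T-\Theta)]^2 .
\end{equation}
Equation~(\ref{eq:ybound}) gives $y\ge-\sqrt J$, so that $\dot\Theta\le1+\const\sqrt J(1+\Theta)^2$. At the entrance $\Theta\le3L/2$ by Eq.~(\ref{eq:tail}). As long as $\Theta\le2\ln(1/J)$, the term added to $1$ has an integral $O(L^2e^{-L/2})$. By continuity,
\begin{equation}
\label{eq:Thetabound}
\Theta\le2\ln(1/J)\quad\text{throughout the box.}
\end{equation}

This has a useful consequence. If $u=2r-\phi+y\le0$ at some point, then $r\le\const(\tau+\sqrt J)$ there, and $\Theta\ge\const/(\sqrt\tau+\sqrt J)$. As $\sqrt J\ln(1/J)$ is small in the box, Eq.~(\ref{eq:Thetabound}) gives
\begin{equation}
\label{eq:small}
u\le0\quad\Longrightarrow\quad \ln(1/J)\ge\const/\sqrt\tau .
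\end{equation}
We also have $\dot u=\dot y+(2-\partial_r\phi)(y-\phi)$. Equations~(\ref{eq:y}) and (\ref{eq:ybound}) then show that
\begin{equation}
\label{eq:up}
u=0,\quad \sqrt J\le\delta x,\quad\tau\le\delta x\quad\Longrightarrow\quad \dot u=[3\sigma_0+O(\delta)]\,x>0 .
\end{equation}

\subsection{Existence}

We use a shooting argument in $j$. Consider the strip $0<w<gx$, $K>0$, in the range $je^L\le x<2$. Its three boundaries can only be reached transversally, the first one provided $x\ge x_1$.

\emph{The boundary $w=gx$.} For $x\ge x_1$, Eq.~(\ref{eq:super}) gives $F[gx]<j$. (In the toy model, $c=1+j$ adds a term $jgx<j$.) A tangency would then have $w''>0$ by Eq.~(\ref{eq:F}), which is impossible from inside the strip.

\emph{The boundary $w=0$.} Since $F[0]=Bx>j$, a tangency with $K>0$ would have $w''<0$, which is also impossible.

\emph{The boundary $K=0$.} Equation~(\ref{eq:fp}) can be written as
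\begin{equation}
\label{eq:K}
K^2/A=jx-cR+xw-\tfrac12w^2-\tfrac12(B-2C^2/A)X^2 .
\end{equation}
In the toy model, $K=0$ means $w'=0$, and then $(K^2/A)'=(1-w)(j-BX)$. In the RF$O(N)$M the last term of Eq.~(\ref{eq:K}) vanishes, so that $K=0$ requires $c\ge0$. It also gives $w'=-X/S\le-1/2$, whence $(K^2/A)'\le j-(1-3g)x/2$. In both cases $(K^2)'\le-\const\,x$ and $w'\le0$.

We say that a solution \emph{collapses} if it leaves the strip through $w=0$ or $K=0$ at some $x<2$. By the above, this property is stable under small changes of the solution and of the parameters.

A solution that reaches $r=-r_1$ in the box collapses. To show this, set $J=x=\tau=0$ and start from $r=-r_1$, $y=0$. Equation~(\ref{eq:inner}) keeps $\dot r<0$, so that $u\le-2r_1$ and $Q\ge2r_1^2$. This would drive $r$ to $-\infty$, whereas $w>0$ requires $r>-g/2$. The orbit thus collapses within a finite range of $s$. The conclusion persists for large $L$ and small $x_1$ and $\tau$.

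Now fix $\tau$ and decrease $j$ from $j_+$. In the box, $\phi\ge\const\,\tau$, while $\int|y|\,ds$ is bounded independently of $j$. For small $j$ the solution must therefore leave the box before $s_1$. Hence there is a $j_->0$ such that all solutions with $j\in[j_-,j_+]$ stay in the box up to $s_1$, and $r(s_1)=-r_1$ for $j=j_-$.

Call $j\in[j_-,j_+]$ \emph{high} if $u(s_1)\ge0$ or if the solution later leaves the strip through $w=gx$. Call it \emph{low} if $u(s_1)<0$ and the solution collapses. The two sets are disjoint and open. The only delicate case, $u(s_1)=0$, is a transversal upward crossing by Eqs.~(\ref{eq:small}) and (\ref{eq:up}). Since $j_+$ is high and $j_-$ is low, some $j$ is neither. The corresponding solution stays in the strip for $x_1\le x<2$.

It remains to check the regularity at $x=2$. By Eq.~(\ref{eq:K}), $K$, $Y$ and $M$ are bounded. Equation~(\ref{eq:F}) can then be written in the two forms
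\begin{equation}
\label{eq:end}
KSw''=(x-w-zM-2zK)\,w'+O(1),\qquad KY'=(x-w-zM)\,w'+O(1).
\end{equation}
We have $M\ge0$, since $M=BX$ in the toy model and $M=K$ in the RF$O(N)$M. For $x\ge1$, both coefficients of $w'$ are therefore at least $1-g$.

If $|w'|$ exceeded a certain fixed constant at some $x\ge1$, it would keep growing by the first form. The second form would then give $|Y|'\ge\const\,|Y|/S$, and $Y$ would be unbounded. So $w'$ is bounded on $[1,2)$, uniformly in $\tau$, and $w$, $K$ and $M$ have limits at $x=2$. In the variable $\int dx/(KS)$, which tends to infinity, the first form is a linear equation for $w'$ with convergent coefficients and a positive growth rate. Its bounded solution converges, so that $w\in C^1(0,2]$. We have obtained a cuspy fixed point.

\subsection{The limit $\tau\to0$}

By Eq.~(\ref{eq:small}), $j\to0$ when $\tau\to0$. The bounds above let us extract a uniform limit $w_0$ along a subsequence. It solves Eq.~(\ref{eq:fp}) with $\tau=j=0$ and lies in the box for all $s\le s_1$. By transversality it stays in the open strip on $[x_1,2)$, and it is regular at $x=2$ as before.

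Equation~(\ref{eq:up}) allows $u$ to cross zero only upward. Hence $u<0$ and $r<0$ for all $s\le s_1$. Since $r$ is bounded and $\dot r=-\phi+O(x)$, the integral $\int\phi\,ds$ converges, and $r,u,p\to0$ when $s\to-\infty$. Thus $w_0$ is a cuspless fixed point with $0<w_0<gx$.

Let $w_0$ now be any such fixed point, with primitive $R_0$ and linearized operator $\cL_0$. The function $\chi_0=gx^2/2-R_0$ is positive. Equations~(\ref{eq:L}) and (\ref{eq:super}) give $\cL_0\chi_0\le H[gx^2/2]<0$ on $(0,2]$. In addition, Eqs.~(\ref{eq:power}) and (\ref{eq:hyp}) give $\cL_0x^{3/2}\le-\const\,x^{3/2}$ near $x=0$. For small enough $\alpha>0$ and $\gamma>0$, we therefore have
\begin{equation}
\label{eq:chi}
\cL_0\chi\le-3\gamma\chi\quad\text{on }(0,2],\qquad \chi=\chi_0+\alpha x^{3/2}.
\end{equation}
The ratio $\chi/x^{3/2}$ lies between two positive constants.

This function lets us use the maximum principle.\cite{protter67} If $\Psi\ge0$ is $C^2$ near $x_m\in(0,2]$, then
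\begin{equation}
\label{eq:MP}
\Psi(x_m)=0\quad\Longrightarrow\quad\cL\Psi(x_m)\ge0 .
\end{equation}
This holds also at $x_m=2$, where $S=0$, $\Psi'\le0$ and $w-x+zM<0$.

Suppose that $R_0+\Phi$ is a second cuspless fixed point in the strip. Then $\Phi=O(x^2)$, and $\cL_0\Phi\le0$ by convexity. If $\Phi/\chi$ had a negative minimum $-\mu$, the function $\Psi=\Phi+\mu\chi$ would violate Eq.~(\ref{eq:MP}). So $\Phi\ge0$, and exchanging the two solutions gives $\Phi=0$. The fixed point $w_0$ is unique, and the whole family converges to it.

\subsection{The amplitude of the cusp}

Take any family of cuspy fixed points with $j\to0$ and $w\to w_0$ uniformly. Its members do not collapse, so they stay in the box up to $s_1$. Since $r(s_1)$ has a negative limit, $T-\Theta(s_1)$ is bounded.

Equations~(\ref{eq:phibound}) and (\ref{eq:Thetabound}) give $\dot\Theta\le1+\const\sqrt J\ln^2J$. Integrating backward from $s_1$, we find $T-\Theta(s)\le|s|+\const$. Using Eq.~(\ref{eq:phibound}) from both ends of the box, we obtain
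\begin{equation}
\label{eq:clock}
|\dot\Theta-1|\le\const\,\big(\sqrt J\ln^2J+x\ln^2x\big).
\end{equation}
We integrate this from $\ln j+L'$ to $-L'$, for a large $L'$:
\begin{equation}
T+\ln j=\big[\Theta(\ln j+L')-L'\big]+\big[T-\Theta(-L')-L'\big]+O(L'^2e^{-L'/2}),
\end{equation}
where the error is uniform in $\tau$. At fixed $L'$, both brackets have finite limits when $\tau\to0$. The first is determined by the inner solution, for which $r>0$, and the second by $w_0$, for which $r<0$. As $L'$ is arbitrary, $T+\ln j$ has a finite limit, which is the same for all such families. Together with Eq.~(\ref{eq:T}), this proves statement (b).

\section{The eigenvalues of the cuspy fixed point}
\label{sec:eig}

Linearizing Eq.~(\ref{eq:flowR}) around the cuspy fixed point gives, for $\Phi=\delta R$,
\begin{equation}
\label{eq:eig}
(\cL+\lambda/D)\,\Phi=\delta j\,x-\delta c\,R,\qquad \delta j=2\kappa a\,\delta a .
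\end{equation}
Suppose that statement (c) is false. There is then a sequence $\tau\to0$ with eigenvalues $\lambda\to0$.

In the toy model $\delta c=\delta j$. In the RF$O(N)$M, Eqs.~(\ref{eq:h}) and (\ref{eq:flowR}) give a $2\times2$ system for $(\delta D,\delta h)$ with a source proportional to $\delta j$. At $\lambda=0$ its determinant has modulus $h(N-3)/(N-2)$, which stays away from zero. In both models, $\delta D$, $\delta h$ and $\delta c$ are therefore $O(|\delta j|)$.

In the variables of Eq.~(\ref{eq:scaled}), the terms in $\lambda$ and $\delta c$ carry a factor $t$. They leave the two negative exponents at the cusp unchanged. Given $\delta j/j$, $\delta c$ and $\lambda$, Eq.~(\ref{eq:eig}) thus has a unique solution with $\Phi'=O(\sqrt x)$, and it depends continuously on all parameters. If $\delta j=0$ the whole perturbation vanishes, so we may normalize $\delta j=j$.

In the limit $\lambda,\delta c,j,\tau\to0$, the solution is $j\partial_jR$ evaluated on the inner solution. Hence, at fixed $J$,
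\begin{equation}
\label{eq:zero}
\Phi/x^2\to J\partial_Jr_{\rm in}=-\dot r_{\rm in}.
\end{equation}
This perturbation is a change in the width of the layer. We now show that it cannot be continued up to $x=2$.

For $je^{L'}\le x\le e^{-L'}$, Eq.~(\ref{eq:clock}) shows that $\Theta$ and $T-\Theta$ both exceed $L'-\const$. Hence $r=O(1/L')$ there, and $u$ and $p$ are also small. The coefficients $KS/x^2$, $(w-x+zM)/x$ and $c$ of $\cL$ are then close to those of $\cL_0$. On $[e^{-L'},2]$ they converge uniformly to those of $\cL_0$, by Eq.~(\ref{eq:K}). Since $x\chi'$ and $x^2\chi''$ are $O(\chi)$, we can fix $L'$ such that, for all small $\tau$,
\begin{equation}
\cL\chi\le-2\gamma\chi\quad\text{on }[je^{L'},2].
\end{equation}

Let $\mu$ be the maximum of $|\Phi|/\chi$ on this interval, reached at $x_m$. If $x_m=je^{L'}$, Eq.~(\ref{eq:zero}) gives $\mu=O(\sqrt j)$. Otherwise, let $\theta$ be the phase of $\Phi(x_m)$ and apply Eq.~(\ref{eq:MP}) to $\Psi=\mu\chi-{\rm Re}(e^{-i\theta}\Phi)$. For $|\lambda|\le\gamma D$, this gives
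\[
\gamma\mu\,\chi(x_m)\le|jx_m-\delta c\,R(x_m)|\le\const\,jx_m ,
\]
and again $\mu=O(\sqrt j)$. In both cases,
\begin{equation}
|\Phi|/x^2\le\const\sqrt J\qquad\text{for }J\le e^{-L'},
\end{equation}
with a constant independent of $\tau$. By Eq.~(\ref{eq:zero}), this implies $\dot r_{\rm in}=O(\sqrt J)$, in contradiction with Eq.~(\ref{eq:tail}). Statement (c) is proved.

The same argument completes statement (a). Suppose that two families $R^{(1)}$ and $R^{(2)}$ differ along a sequence $\tau\to0$. Then $j_1\ne j_2$ by section~\ref{sec:layer}, and $j_2/j_1\to1$ by statement (b). Since $H$ is quadratic, $\Phi=j_1(R^{(2)}-R^{(1)})/(j_2-j_1)$ solves Eq.~(\ref{eq:eig}) exactly, with $\lambda=0$, $\delta j=j_1$, $\delta c=O(j_1)$, and $\cL$ and $R$ evaluated at the mean of the two solutions. It also satisfies Eq.~(\ref{eq:zero}), by the smooth dependence on $j$. We reach the same contradiction, so the branch is unique.

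\section{The RFIM}
\label{sec:RFIM}

The nonperturbative FRG equations of the RFIM involve a second field variable, and our proofs do not cover them. The remarks of this section are heuristic.

On the cuspless side, the eigenvalue associated with the slope $w'(0)$ is $\Lambda_2\simeq2D\sqrt{-\Gamma\tau}$. Equation~(\ref{eq:main}) can thus be written with eigenvalues only:
\begin{equation}
\label{eq:conj}
\ln a^2\simeq-2\pi\,\frac{|\partial_n\Lambda_n|_{n=2}}{|\Lambda_2|},
\end{equation}
where $\Lambda_2$ is continued to $\tau>0$. In the RFIM, $\Lambda_n$ is the eigenvalue of a term $|\varphi_1-\varphi_2|^{2n}$ in the second cumulant of the effective action, and $\Lambda_2\propto\sqrt{d-d_\DR}$.\cite{tarjus25} We conjecture that Eq.~(\ref{eq:conj}) holds there too. The deviations from dimensional reduction would then vanish faster than any power of $d_\DR-d$. This would be in line with the absence of a detectable violation in simulations in $d=5$.\cite{fytas17}

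One can also estimate the smallest eigenvalue when $\Lambda_{3/2}=\frac32Dc_1v_0$ is small, as it is in the RFIM.\cite{baczyk14} The cusp amplitude is then a slow variable. It evolves as $\partial_\ell\ln a\approx\frac32Dc_1(u-v_0)$, where $g+u$ is the slope of the background function at $s\approx2\ln a$. By Eq.~(\ref{eq:phi}), this background obeys $\dot u\approx-2(\tau+\Gamma u^2)/k$. Linearizing around $u=v_0$ gives
\begin{equation}
\lambda\approx\frac{6Dc_1}{k}\,(\Gamma v_0^2+\tau).
\end{equation}
According to this estimate, the eigenvalue jumps at $\tau=0$ from $\Lambda_{3/2}$ to a value of order $\Lambda_{3/2}^2$, and then grows linearly with $\tau$. Such a value would be hard to distinguish from zero in a numerical solution.

\section{Conclusion}

We have constructed the cuspy fixed point that emerges through a boundary layer, for the toy model with $A>3/2$ and for the one-loop RF$O(N)$M with correlated random fields and $3<N<4+4\sqrt7$. The layer is separated from the outer solution by a long interval in $\ln(1-z)$, over which the slope of the cumulant drifts slowly through the value where the cuspless roots have merged. The length of this interval sets the essential singularity of Eqs.~(\ref{eq:toyresult}) and (\ref{eq:ONresult}). A change in the width of the layer is a zero mode of the inner equation, but it is incompatible with regularity at $z=-1$, and no eigenvalue tends to zero.

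Two questions remain. We have not excluded additional relevant eigenvalues away from the origin, so the identification of this branch with the once-unstable critical fixed point still relies on the numerical evidence of Refs.~[\onlinecite{baczyk14}] and [\onlinecite{fedorenko07}]. The extension to the RFIM, Eq.~(\ref{eq:conj}), is a conjecture.

\end{document}
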